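# Two universal modulation length exponents in lattice systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a lock-in crossover, the modulation length of a correlation function changes from a fixed value to a continuously varying one. Chakrabarty, Dobrosavljević, Seidel and Nussinov argued that the associated exponent is $\nu_L=1/2$, apart from special cases. We show that on a lattice of dimension $d\ge2$ there is a second universal value, $\nu_L=3/2$, and no third. For generic finite range couplings, every continuous lock-in of the real space correlation function along an oblique lattice direction has one of these two exponents. We prove this throughout the paramagnetic phase of the spherical model, and for Ising and $O(n)$ spins at high temperature, without assuming that the correlator is meromorphic. For the axial next nearest neighbor Ising (ANNNI) model with small $J_2/J_1$, we prove that both crossovers occur in every dimension $d\ge2$. The exponent is $1/2$ along the frustrated axis. In oblique directions it is $3/2$, the crossover temperature depends on the direction, and the scaling function is an Airy function.

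## I. Introduction

Competing interactions can make a correlation function start to oscillate at a temperature $T_*$ where the free energy is analytic. Such disorder points go back to Stephenson [1]. Building on large $n$ results [2], Chakrabarty, Dobrosavljević, Seidel and Nussinov [3] proposed a general law for them. The modulation wave number leaves its locked value as $|T-T_*|^{\nu_L}$, with $\nu_L=1/2$ unless a derivative of the inverse correlator happens to vanish. Their derivation assumes that $G(T,k)$ is meromorphic and follows its poles in a single complex variable $k$.

The square root has been found in quantum spin chains [4,5], and recently at $SU(n)$ valence bond points [6]. Disorder lines have also been analyzed for free fermions [7] and located numerically in the two-dimensional ANNNI model [8]. The non-perturbative Ornstein–Zernike theory of Ref. [9] gives rigorous real space asymptotics in all directions, but it concerns ferromagnets, whose correlations do not oscillate.

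One complex variable suffices for a chain or an isotropic medium. On a lattice with $d\ge2$ the poles form a complex hypersurface, and the direction of observation selects the relevant points on it. We determine what becomes of the law of Ref. [3] in this setting.

Several of our tools are known. Critical points on a pole surface, and the need to control them at infinity, are central to multivariate coefficient asymptotics [10,11]. Airy behavior at merging saddle points is classical [12] and occurs for coefficients of meromorphic functions [13]. Our estimate of the inverse correlator uses the decoupling of hyperplanes [14]. What we add is the classification of real space lock-in exponents, its validity for interacting spins, and the ANNNI crossovers. To our knowledge, $3/2$ has not been identified before as a generic exponent of disorder points.

## II. Main results and their implications

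Our central result (Theorem 1) is that, for generic couplings, a continuous lock-in has

$$\boxed{\nu_L=1/2\quad\text{or}\quad\nu_L=3/2.}\tag{1}$$

The first value occurs when the pole surface develops a singular point, which is the mechanism of Ref. [3]. The second occurs when the surface stays smooth and one of its curvatures vanishes at the point selected by the direction.

The second value needs no fine tuning. Theorem 2 establishes it for the ANNNI model and for an open set of couplings around that model. Let $f$ be the fraction of the lattice distance that is perpendicular to the frustrated axis. To leading order in $J_2/J_1$, oscillations begin at

$$\boxed{T_*=\frac{J_1^2}{4J_2(1-f^2)},}\tag{2}$$

with a wave number per lattice step

$$\boxed{\frac{1-f^2}{3f^2}\left(\frac{T}{T_*}-1\right)^{3/2}.}\tag{3}$$

At this crossover the correlation length has a continuous slope, so the usual cusp is absent. At $T_*$ itself, the Ornstein–Zernike prefactor $|x|^{-(d-1)/2}$ is replaced by $|x|^{-(d/2-2/3)}$.

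## III. The systems of study

On $\mathbb Z^d$, $d\ge2$, consider

$$H=\frac12\sum_{i\ne j}V(i-j)\,\vec S(i)\cdot\vec S(j),\qquad |\vec S(i)|^2=n,\tag{4}$$

with $n$-component spins and $k_B=1$. The kernel is real and even, and vanishes unless $0<\max_a|r_a|\le R$. With $|r|=\sum_a|r_a|$, we write it as

$$V(r)=\varepsilon^{|r|}u_r.\tag{5}$$

Small $\varepsilon$ at fixed $T$ is a high temperature regime in which a long bond competes with chains of short bonds.

Let $G(x)=\langle S^1(0)S^1(x)\rangle$ and $G(k)=\sum_xG(x)e^{ik\cdot x}$, and let $v(k)$ be the transform of $V$. By $n=\infty$ we mean the spherical model, for which $G(k)=T/(\mu+v(k))$. Above its critical temperature $T_c$, the constraint $G(x=0)=1$ makes $\mu>-\min v$ an analytic function of $T$ with $d\mu/dT>0$.

### General considerations: Modulation lengths in real space

For a primitive lattice vector $x$, let

$$h(w)=\sum_{N\ge0}G(Nx)\,w^N\tag{6}$$

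have radius of convergence $e^\kappa$. A *dominant singularity* is a singular point $e^{\kappa+iq}$ on the circle of convergence. In units of the step $x$, the correlation length is $1/\kappa$ and the modulation length is $2\pi/q$.

This agrees with the usual definition. Suppose that

$$G(Nx)=AN^{-\alpha}e^{-\kappa N}[\cos(qN+\varphi)+o(1)],\qquad A\neq0,\tag{7}$$

with $q\notin\pi\mathbb Z$ or $q=\varphi=0$. Then a high derivative of $h$ diverges radially at $e^{\kappa\pm iq}$, so these points are dominant singularities.

A *continuous lock-in* at $T_*$ is a choice of dominant singularity, for $T\ne T_*$ near $T_*$, with two properties:

- The functions $\kappa(T)$ and $q(T)$ are continuous and extend continuously to $T_*$.
- On one side $q$ is constant. On the other side it is not constant on any interval adjoining $T_*$.

The exponent is defined by $|q(T)-q(T_*)|\sim c|T-T_*|^{\nu_L}$ with $c>0$. Jumps of $q$, as at a Fisher–Widom line [15], are not lock-ins of this kind.

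**Theorem 1.** *Let $R\ge31$ and let $x$ be primitive with no zero component. There is a nonzero polynomial in the couplings $u$ such that, outside its zero set, every continuous lock-in along $x$ obeys Eq. (1) in each of the following cases.*

*(a) $n=\infty$, $\varepsilon=1$, and $T_*>T_c$.*

*(b) $n$ is finite, $T_*\in I$, $\kappa(T_*)\le|x|\ln(1/\varepsilon)+C$, and $0<\varepsilon<\varepsilon_0$. Here the compact interval $I\subset(0,\infty)$ and the constant $C$ are arbitrary, and $\varepsilon_0$ depends on $u,n,x,I,C$.*

The bound on $R$ specifies the space of couplings in which "generic" is meant. We have not optimized it.

We reflect the axes so that all $x_a\geq0$, and set

$$z_a=e^{p_a}=\varepsilon e^{ik_a},\qquad\Phi=T/G(k).$$

Fourier inversion becomes

$$G(x)=T\varepsilon^{|x|}\oint\frac{z^{-x}}{\Phi}\prod_a\frac{dz_a}{2\pi iz_a},\qquad z^x=\prod_az_a^{x_a},\tag{8}$$

taken over the torus $|z_a|=\varepsilon$.

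## IV. Two universal exponents – Details of analysis

This section is local. It applies to any holomorphic $\Phi(\lambda,p)$ with $\Phi_\lambda\ne0$, where $\lambda$ is the control parameter and subscripts denote derivatives.

### A. Three types of saddle

Complete $x$ to a basis $x,b_1,\dots,b_{d-1}$ of $\mathbb Z^d$. We use the coordinates $s=x\cdot p$ and $y_j=b_j\cdot p$, all taken modulo $2\pi i$. A *saddle* is a solution of $\Phi=0$, $\Phi_y=0$. Its *value* is $e^s=z^x$.

Solve $\Phi=0$ locally as $\lambda=\Theta(s,y)$. Saddles then satisfy $\Theta=\lambda$ and $\Theta_y=0$. With $W=\Theta_{yy}$ the transverse Hessian, we distinguish three types.

- **Regular:** $\Theta_s\ne0$ and $\det W\ne0$.
- **Node:** $\Theta_s=0$, while $W$ and the full Hessian of $\Theta$ are invertible.
- **Fold:** $\Theta_s\ne0$, the kernel of $W$ is spanned by one vector $e$, and $\Theta_{se}\ne0$, $\Theta_{eee}\ne0$.

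At a regular saddle the Jacobian of $(\Theta,\Theta_y)$ is $\Theta_s\det W\neq0$. The saddle is therefore locally unique and analytic in $\lambda$.

At a node, $\Theta_y=0$ determines $y=y(s)$. Along this curve $d\lambda/ds=\Theta_s$ vanishes at the node, while $d^2\lambda/ds^2=\det(\mathrm{Hess}\,\Theta)/\det W\ne0$. The curve therefore has a holomorphic parameter $\tau$ with

$$\lambda-\lambda_*=\tau^2,\qquad s=s_*+\sum_{j\ge1}c_j\tau^j,\tag{9}$$

and $c_1\ne0$.

At a fold, $\Theta_{se}\ne0$ implies that the matrix $(\Theta_{ys},W)$ has full rank, with kernel spanned by $(0,e)$. Thus $\Theta_y=0$ is again a smooth curve, with a parameter $\sigma$ such that $s'(0)=0$ and $y'(0)=e$. Differentiating $\Theta_y=0$ twice and contracting with $e$ gives

$$s''(0)=-\Theta_{eee}/\Theta_{se}\ne0.$$

Along the curve $d\lambda=\Theta_s\,ds$. Hence Eq. (9) holds again, with $d\tau/d\sigma\ne0$. Moreover,

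$$\frac{ds}{d\lambda}=\frac1{\Theta_s(0)}-\frac{\Theta_{se}(0)}{\Theta_s(0)^2}\,\sigma+O(\sigma^2).\tag{10}$$

At a fold we therefore have $c_1=0$ and $c_3\ne0$.

### B. The exponents

Suppose that $\mathrm{Im}\,s$ is constant on one side of $\lambda_*$ along a branch of Eq. (9). Replacing $\tau$ by $i\tau$ if necessary, take $\tau$ real on that side. Then every $c_j$ is real. On the other side $\tau$ is imaginary, and only odd powers change $\mathrm{Im}\,s$. Hence

$$|\mathrm{Im}(s-s_*)|\sim\begin{cases}|c_1|\,|\lambda-\lambda_*|^{1/2}&\text{at a node},\\ |c_3|\,|\lambda-\lambda_*|^{3/2}&\text{at a fold}.\end{cases}\tag{11}$$

At a fold the transverse coordinates $y$ still move as $|\lambda-\lambda_*|^{1/2}$, but they do not enter the phase along the ray.

For an isotropic $\Phi=g(k\cdot k)$, a saddle with $g'\neq0$ has $k\parallel x$, and $W$ is $g'$ times an invertible matrix. Folds are then impossible, which explains their absence from Ref. [3].

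## V. $O(n)$ systems

We now prove Theorem 1. We must continue $\Phi$ analytically, exclude other types of saddle, and show that saddles control the real space correlation function.

### A. The inverse correlator at high temperatures

For finite $n$ we use the following standard consequence of the high temperature polymer expansion [16]. Consider the weight $\exp\sum_{\{i,j\}}K_{ij}\vec S(i)\cdot\vec S(j)$ in a finite box with free boundaries, with arbitrary complex couplings of range $R$. There is $K_0\in(0,1]$, independent of the box, such that for $|K_{ij}|\le K_0$ the correlation matrix $G_{ij}$ is holomorphic in $K$, converges in the infinite volume limit, and obeys

$$\sum_je^{|i-j|}\,|G_{ij}-\delta_{ij}|\le\tfrac12 .$$

The Neumann series for $\Gamma=G^{-1}$ therefore converges uniformly in the box size. The entries of $E=\Gamma-1+K$ are bounded by $2$.

Attach a variable $t_\alpha$ to each coordinate hyperplane $\alpha$ lying midway between lattice layers. Set

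$$K_{ij}=-\frac{u_{i-j}}T\prod_{\alpha\text{ separating }i,j}t_\alpha ,$$

a product of $|i-j|$ factors. The bounds above hold on a polydisc $|t_\alpha|\le t_0$, locally uniformly in complex $u$ and $T\neq0$. The physical model has all $t_\alpha=\varepsilon$.

Changing the sign of $t_\alpha$ is equivalent to reversing all spins on one side of $\alpha$. Thus $E_{ij}$ is odd in $t_\alpha$ if $\alpha$ separates $i$ and $j$, and even otherwise.

At $t_\alpha=0$ the two sides are independent and separately $O(n)$ invariant. Differentiating there gives $\partial G=G(\partial K)G$, where $\partial=\partial/\partial t_\alpha$. Hence $\partial\Gamma=-\partial K$ and $\partial E=0$.

It follows that $E_{ij}$ is divisible by $t_\alpha^3$ for every separating hyperplane. On the diagonal, $E_{ii}$ is even in $\varepsilon$ and vanishes at $\varepsilon=0$. The maximum principle gives

$$|E_{ij}|\le2|\varepsilon/t_0|^{3|i-j|}\quad(i\ne j),\qquad|E_{ii}|\le2|\varepsilon/t_0|^2.\tag{12}$$

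Passing to infinite volume and summing the Fourier series, we find for every fixed $L$ that $\Phi$ is holomorphic and

$$\Phi=T+v(k)+O(\varepsilon^2)\qquad\text{for }|\mathrm{Im}\,k_a|\le\ln(L/\varepsilon).\tag{13}$$

The same holds for $n=\infty$, where the constraint gives a holomorphic $\mu=T+O(\varepsilon^2)$.

In $v(k)$, each positive step contributes a factor $z_a$ and each negative step a factor $\varepsilon^2/z_a$. Consequently, on compact sets of nonzero $z_a$,

$$\Phi=T+Q(z)+O(\varepsilon^2),\qquad Q(z)=\sum_{r:\ \text{all }r_a\ge0}u_rz^r.\tag{14}$$

By Eq. (12), $\Phi$ is jointly holomorphic there in $(\varepsilon,T,u,z)$, including at $\varepsilon=0$.

On the larger set $\varepsilon\le|z_a|\le L$, the error in Eq. (14) is $O(\varepsilon)$. Since $Q(0)=0$, there is a small $\rho$, independent of $\varepsilon$, such that $\Phi\neq0$ for $\varepsilon\le|z_a|\le\rho$. We move the torus in Eq. (8) to $|z_a|=\rho$.

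Both cases of Theorem 1 can now be described by $\Phi_0=\lambda+Q$.

- In case (a), $\lambda=\mu$, $Q=\sum_ru_rz^r$ is the full Laurent polynomial, and $\Phi=\Phi_0$. We use a torus with $\rho$ slightly above $1$, and consider only saddles with $|z^x|>1$.
- In case (b), $\lambda=T$, $Q$ is given by Eq. (14), and $\Phi\to\Phi_0$ as $\varepsilon\to0$.

### B. Generic couplings

Outside the zero set of a nonzero polynomial in $u$, the function $\Phi_0$ has the following properties for all real $\lambda$.

**(P1)** Every saddle is regular, a node, or a fold.

**(P2)** If two distinct saddles at the same $\lambda$ have the same value, then both are regular. Their coordinates $z$ are either both real or complex conjugates of each other.

**(P3)** Take a face of the box of exponents of $Q$ on which at least one exponent is fixed at $R$. The terms of $Q$ on that face, as a function of the remaining nonzero variables, have no zero at which their gradient vanishes. For a corner, this means that its coefficient is nonzero.

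For (P3), the coefficients on such a face are independent. With $m$ remaining variables, a singular zero imposes $m+1$ independent linear conditions at a point with $m$ complex coordinates. The bad coefficients therefore lie in a proper algebraic set.

For (P1) and (P2), take one or two points together with their conjugates. The derivatives of $\Phi_0$ of orders $0$ to $3$ at these points can be prescribed freely, subject to conjugation symmetry. Indeed, Hermite interpolation with degree at most $31$ in each variable prescribes such data at eight points. In case (a), we prescribe zero data at the inverse points, which are distinct from the given ones because $|z^x|>1$, and replace the interpolant $g(z)$ by $g(z)+g(1/z)$. In both cases we then take real parts of the coefficients.

Let $M$ be the number of independent couplings in $Q$. The saddle equations impose $d$ real conditions at a real point and $2d$ at a conjugate pair. These equal the numbers of real coordinates of the points. Thus the set of $(\lambda,u,\text{saddles})$ has dimension at most $M+1$.

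A violation of (P1) requires one of the following, each of which imposes at least two further conditions:

- $\Theta_s=0$, and one of the two Hessians is singular;
- $W$ has corank one, and $\Theta_{se}\Theta_{eee}=0$;
- $W$ has corank at least two.

For (P2), equality of the values imposes two real conditions on the points, unless they are both real or mutually conjugate. In those cases it imposes one condition, and failure of regularity imposes another.

All violations therefore form a semialgebraic set of dimension at most $M-1$. Its projection to the couplings lies in the zero set of a nonzero polynomial, as claimed.

### C. Confinement and stability of the saddles

Let $s_0=|x|\ln\rho$. Choose $s_1>s_0$ with $s_1>\kappa(T_*)$ in case (a) and $s_1>C$ in case (b). Restrict $\lambda$ to a small compact neighborhood of $\mu(T_*)$ or of $I$, respectively. We claim that there are constants $B,Y$ such that $\Phi=\Phi_0$ obeys

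$$1+|\Phi_s|\le B\left(|\Phi|^2+\|\Phi_y\|^2\right)^{1/2}\tag{15}$$

whenever $s_0\le\mathrm{Re}\,s\le s_1$ and $\|\mathrm{Re}\,y\|\ge Y$.

Otherwise there is a sequence with $\|\mathrm{Re}\,y\|\to\infty$ along which $\Phi$ and $\Phi_y$ are $o(1+|\Phi_s|)$. Pass to a subsequence on which each $z_a$ tends to $0$, to $\infty$, or to a nonzero limit. Since $\mathrm{Re}\,s$ is bounded and all $x_a>0$, some $z_{a_0}$ tends to $\infty$.

Let $Z$ be the monomial with the largest allowed exponent in each variable tending to $\infty$ and the smallest in each variable tending to $0$. Then $|Z|\to\infty$ and $\Phi_s=O(Z)$. The ratio $\Phi/Z$ tends to the value of a face polynomial, and this value must be zero.

Because $\Phi_y/Z\to0$, the limit of $\nabla_p\Phi/Z$ is parallel to $x$. Its $a_0$ component is $R$ times the value just found, so the whole limit vanishes. The face polynomial thus has a singular zero, contradicting (P3). This proves Eq. (15).

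Increase $Y$ beyond the value of $\|\mathrm{Re}\,y\|$ on the torus $|z_a|=\rho$. Put $\ell=s_1-s_0+1$ and define the compact set

$$\Omega=\{s_0\le\mathrm{Re}\,s\le s_1,\ \|\mathrm{Re}\,y\|\le Y+2B\ell+1\}.$$

From now on, saddles are taken in $\Omega$. In case (b), for small $\varepsilon$, Eq. (15) holds for the true $\Phi$ on $\Omega\cap\{\|\mathrm{Re}\,y\|\ge Y\}$ with $2B$ in place of $B$.

Properties (P1) and (P2) also pass to the true $\Phi$. Suppose that they fail along a sequence $\varepsilon\to0$, and extract convergent parameters and saddles. The derivatives of $\Theta$ converge as well. Saddles approaching a regular saddle, a node, or a fold are eventually regular or of the limiting type. This proves (P1).

For a pair violating (P2) there are two possibilities.

1. The limits are distinct. They are then regular, and real or mutually conjugate. Local uniqueness and the reality of $\Phi$ give the same properties to the approximating pair.
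2. The limits coincide. If $\det W\ne0$ there, then $y$ is locally a function of $s$, so the two saddles are equal. Otherwise the limit is a fold. The simple zero of $s'(\sigma)$ persists, and Eq. (9) holds uniformly about the perturbed fold. The two saddles have parameters $\pm\tau\neq0$, and $s(\tau)-s(-\tau)=2c_3\tau^3(1+o(1))\ne0$.

Each possibility contradicts the assumed violation.

### D. Dominant singularities are saddle values

By Eq. (8), the function

$$F(s)=\oint\frac{d^{d-1}y}{(2\pi i)^{d-1}\,\Phi(s,y)},\qquad\mathrm{Re}\,s=s_0,\tag{16}$$

has $G(Nx)/(T\varepsilon^{N|x|})$ as its coefficient of $e^{Ns}$ for $N\ge0$. The terms with $N<0$ sum to a function analytic for $\mathrm{Re}\,s\ge s_0$. Thus a dominant singularity of $h$ is a singularity of $F$ at

$$\hat s=\kappa+iq+|x|\ln\varepsilon,\tag{17}$$

and $F$ is analytic for $s_0\le\mathrm{Re}\,s<\mathrm{Re}\,\hat s$. For $T$ near $T_*$ we have $\mathrm{Re}\,\hat s<s_1$.

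Suppose that $e^{\hat s}$ is not a saddle value. By (P1) the saddles are isolated, so there are finitely many. Join the line $\mathrm{Re}\,s=s_0$ to $\hat s$ through the strip of analyticity, by a unit speed path $s(t)$ of length at most $\ell$ that avoids all saddle values. Transport the integration cycle by

$$\dot y=-\dot s\,\frac{\Phi_s\,\overline{\Phi_y}}{|\Phi|^2+\|\Phi_y\|^2}.\tag{18}$$

The denominator does not vanish in $\Omega$ along the path. By Eq. (15), the speed is at most $2B$ where $\|\mathrm{Re}\,y\|\ge Y$, so the cycle stays in $\Omega$. Along a trajectory,

$$\dot\Phi=\dot s\,\frac{\Phi_s|\Phi|^2}{|\Phi|^2+\|\Phi_y\|^2}=O(|\Phi|).$$

The cycle therefore never meets $\Phi=0$.

The integral over the cycle at time $t$ is holomorphic for $s$ near $s(t)$. Cycles at nearby times are homotopic in the complement of the poles, so by Stokes' theorem they define the same function. This continues $F$ analytically through $\hat s$, a contradiction. Hence $e^{\hat s}$ is a saddle value.

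### E. Completion of the proof

Consider a continuous lock-in. As $T\to T_*$, the saddles with value $e^{\hat s(T)}$ accumulate only at saddles with value $e^{\hat s(T_*)}$.

Suppose that there is more than one saddle with this limiting value. By (P2) they are all regular, and they are either all real or form a single conjugate pair. If they are real, $e^{\hat s}$ is real on both sides of $T_*$. If they form a pair, their values are an analytic function of $T$ and its conjugate, and they are real at $T_*$. Constancy of $q$ on one side makes this function real on that side, and hence on both. In either case $q$ is constant near $T_*$, contrary to assumption.

There is therefore exactly one such saddle. It is not regular, since $q$ would then be analytic and thus constant. So it is a node or a fold.

In Eq. (9), $s(\tau)\ne s(-\tau)$ for small $\tau\ne0$. By continuity, $\hat s(T)$ follows a single branch on each side of $T_*$. Since $d\lambda/dT\neq0$, Eqs. (11) and (17) give $\nu_L=1/2$ at a node and $\nu_L=3/2$ at a fold. This proves Theorem 1. ∎

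## VI. Crossovers in the ANNNI model

The ANNNI model has a ferromagnetic coupling $J_1$ between nearest neighbors and an antiferromagnetic coupling $J_2$ between second neighbors along the first axis. Measure energies in units of $J_1^2/J_2$ and put $\varepsilon=J_2/J_1$. Then $J_1=\varepsilon$ and $J_2=\varepsilon^2$, as in Eq. (5), and

$$\Phi_0=P(z_1)-z_2-\dots-z_d,\qquad P(z)=T-z+z^2.\tag{19}$$

These couplings need not be generic, so we evaluate Eq. (8) directly.

**Theorem 2.** *Let $d\ge2$, $1\le n\le\infty$ and $\delta>0$. For all sufficiently small $\varepsilon>0$ the following hold.*

*(a) Write $X=|x|$, $\omega=x/X$ and $f=1-\omega_1$, and assume that all $\omega_a\ge\delta$. There is a temperature $T_*(\omega)=1/[4(1-f^2)]+O(\varepsilon^2)$ such that, uniformly for $T$ near $T_*(\omega)$ as $X\to\infty$,*

$$G(x)=\frac{\varepsilon^Xe^{-X\gamma}}{X^{(d-2)/2}}\left[\frac{A_0+O(X^{-1})}{X^{1/3}}\,\mathrm{Ai}(X^{2/3}\Delta)+\frac{A_1+O(X^{-1})}{X^{2/3}}\,\mathrm{Ai}'(X^{2/3}\Delta)\right].\tag{20}$$

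*Here $\gamma,\Delta,A_0,A_1$ are real analytic in $(\omega,T)$, with $A_0>0$, $\Delta(T_*)=0$ and $\partial_T\Delta<0$. There is a continuous lock-in at $T_*(\omega)$ with $\nu_L=3/2$, and its amplitude is that of Eq. (3) up to $O(\varepsilon^2)$. Apart from these explicit constants, the statement holds for all $u$ of any fixed range close enough to the ANNNI couplings.*

*(b) Along the first axis there is a continuous lock-in at $T_*=\frac14+2(d-1)\varepsilon+O(\varepsilon^2)$. Below it $q=0$, and above it $q\sim(2+O(\varepsilon))(T-T_*)^{1/2}$.*

### A. Oblique directions

Fix a direction $\omega$ and define

$$z_*=\frac1{2(1+f)},\qquad T_0=\frac1{4(1-f^2)},\qquad r_a=\frac{\omega_a}{f}\quad(a\ge2).$$

The radii $r_a$ sum to one. We choose contours at the *base point*, which consists of this direction, $T=T_0$, $\varepsilon=0$ and the ANNNI couplings. We keep the same contours for nearby parameters. Uniformity in $\omega$ then follows by compactness.

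*The contour.* Substitute $z_a=P(z_1)\eta_a$ for $a\ge2$, so that

$$\Phi_0=P(z_1)\Big(1-\sum_{a\ge2}\eta_a\Big).$$

The zeros of $P$ have modulus $\sqrt{T_0}>z_*$, so $\ln P$ is single valued for $|z_1|\le z_*$. The torus $|z_a|=\rho$ can therefore be deformed into a small torus in the variables $(z_1,\eta)$. We enlarge that torus to

$$|z_1|=z_*,\qquad|\eta_a|=r_a\quad(1<a<d),\qquad|\eta_d|=r_d/2.$$

During this deformation $\Phi_0$ stays away from zero. By Eq. (14), so does $\Phi$.

Next enlarge $|\eta_d|$ to a large constant $L$. At the base point this crosses exactly one pole, the simple pole

$$\eta_d=1-\sum_{1<a<d}\eta_a,\qquad r_d\le|\eta_d|\le2.$$

By the argument principle, exactly one simple pole is crossed for nearby parameters as well. The remaining integral carries the factor $L^{-x_d}$, and is exponentially negligible for large $L$.

The residue has the form $\mathcal A\,e^{-X\phi}$, to be integrated over the angles of $z_1,\eta_2,\dots,\eta_{d-1}$. For the ANNNI couplings at $\varepsilon=0$, we have $\mathcal A=T/(\eta_dP)$ and

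$$\phi=\psi(z_1)+\sum_{1<a<d}\omega_a\ln\eta_a+\omega_d\ln\Big(1-\sum_{1<a<d}\eta_a\Big),\tag{21}$$

$$\psi(z)=(1-f)\ln z+f\ln P(z).$$

*Localization.* At the base point, the real part of the $\eta$ terms is smallest only when every $\eta_a=r_a$, by the triangle inequality. That point is stationary. Its Hessian in the angles is $\omega_d(r_a\delta_{ab}/r_d+r_ar_b/r_d^2)$, which is positive definite.

For the $z_1$ circle, the identity $T_0+z_*^2=4T_0z_*$ gives

$$|P(z_*e^{i\theta})|^2=P(z_*)^2+4T_0z_*^2(1-\cos\theta)^2.\tag{22}$$

Thus $\mathrm{Re}\,\phi$ has a unique minimum on the contour, where all angles vanish. Outside a fixed small neighborhood of that point, the integrand is smaller by a factor $e^{-cX}$. This remains true for parameters close to the base point.

Inside the neighborhood we integrate over the $\eta$ angles by the nondegenerate saddle point method, with $z_1$ as a complex parameter. (For $d=2$ there is nothing to integrate.) The result is

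$$X^{-(d-2)/2}e^{-X\tilde\psi(z_1)}\,[\tilde{\mathcal A}(z_1)+O(X^{-1})].$$

The phase, the amplitude and the error are holomorphic in $z_1$, and real for real arguments. At the base point $\tilde{\mathcal A}(z_*)>0$. For the ANNNI couplings, $\tilde\psi=\psi+\text{const}+O(\varepsilon^2)$.

*The fold.* Direct differentiation gives

$$\psi'(z)=\frac{(1+f)(z-z_*)^2+(1-f)(T-T_0)}{zP(z)}.\tag{23}$$

At the base point, $\psi'=\psi''=0$ and $\psi'''>0$ at $z_*$.

We use the theorem on coalescing saddles [12]. Near such a point there is a change of variable $z\mapsto\zeta$, holomorphic in $z$ and in the parameters, with

$$\tilde\psi=\gamma+\zeta^3/3-\Delta\zeta.$$

An integral of $e^{-X\tilde\psi}$ times a bounded holomorphic amplitude, along an arc joining the valleys around $\arg\zeta=-2\pi/3$ and $2\pi/3$, has a uniform expansion of the form in brackets in Eq. (20), multiplied by $e^{-X\gamma}$.

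Here the data are real, so we take $\zeta$ real and increasing on the real axis. Our arc crosses that axis upward and vertically. By Eq. (22), its ends have $\mathrm{Re}\,\zeta^3>0$, so they lie in the two required valleys. For such a contour, extended to infinity,

$$\frac1{2\pi i}\int e^{-X(\zeta^3/3-\Delta\zeta)}\,d\zeta=X^{-1/3}\mathrm{Ai}(X^{2/3}\Delta).$$

This proves Eq. (20) with $A_0>0$. For small $|\Delta|$, the exponentially small terms discarded above are absorbed in its errors.

Equation (23) shows that $\Delta=0$ and $\partial_T\Delta<0$ at the base point. The implicit function theorem then gives $T_*(\omega)$. Every step allowed $u$ to vary near the ANNNI couplings, which proves the stability statement.

*The exponent.* For small fixed $\Delta\ne0$, the asymptotics of the Airy function turn Eq. (20) into Eq. (7) with $\alpha=(d-1)/2$. Below $T_*$ there is no oscillation, and the decay rate per lattice step is $\ln(1/\varepsilon)+\gamma+\frac23\Delta^{3/2}$. Above $T_*$ the rate is $\ln(1/\varepsilon)+\gamma$, and the wave number per step is $\frac23(-\Delta)^{3/2}$. Therefore

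$$\boxed{\nu_L=3/2.}\tag{24}$$

To find the amplitude, set $\varepsilon=0$ and $t=T/T_0-1>0$. The zeros of Eq. (23) are $z_*(1\pm i\sqrt t)$. At $t=0$ we have $z_*P(z_*)=f^2/[4(1+f)^3(1-f)]$. Integrating Eq. (23) from $z_*$ to the upper zero gives

$$\mathrm{Im}\,\psi\sim\frac23\,\frac{(1-f)T_0t\cdot z_*\sqrt t}{z_*P(z_*)}=\frac{1-f^2}{3f^2}\,t^{3/2}.$$

This is Eq. (3). The corrections to $T_*$ and to the amplitude are $O(\varepsilon^2)$, because the correction to $\tilde\psi$ is.

### B. The frustrated axis

Let $x=Ne_1$. Keep the transverse momenta $k=(k_2,\dots,k_d)$ real and write $z=z_1$. For $\rho\le|z|\le1$, Eq. (13) reads

$$\Phi=\tilde T-z+z^2+O(\varepsilon^2),\qquad\tilde T=T-2\varepsilon\sum_{a\ge2}\cos k_a.\tag{25}$$

The error is even in $k$. By Cauchy's estimates, its derivatives are also $O(\varepsilon^2)$.

For $T$ near $1/4$ there are exactly two zeros in this annulus, both near $z=1/2$. Write them as $e^{s_\pm}$, with $s_\pm=m\pm\sqrt D$. The symmetric functions $m$ and $D$ are given by contour integrals around the two zeros. They are therefore real analytic, and they differ by $O(\varepsilon^2)$ from the functions defined by

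$$m_0=\tfrac12\ln\tilde T,\qquad\cosh\sqrt{D_0}=\frac1{2\sqrt{\tilde T}}.$$

At $\tilde T=1/4$ we have $m_0'=2$, $D_0=0$ and $D_0'=-4$. Since the errors are even in $k$, there is $c>0$ such that, throughout the Brillouin zone,

$$m(k)-m(0)\ge c\,\varepsilon k^2,\qquad D(0)-D(k)\ge c\,\varepsilon k^2.\tag{26}$$

Define $T_*$ by $D(k=0)=0$. This gives the value stated in the theorem.

Near the two zeros write $1/\Phi=U(s)/[(s-m)^2-D]$, where $s=\ln z$ and $U$ is holomorphic and nonzero. Moving the $z$ contour to $|z|=1$ gives

$$\frac{G(Ne_1)}{T\varepsilon^N}=\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\,\frac{U(s_-)e^{-Ns_-}-U(s_+)e^{-Ns_+}}{2\sqrt D}+O(1).\tag{27}$$

The $O(1)$ term is negligible because $e^{-m}$ is close to $2$.

The integrand is a divided difference. It is therefore bounded by a constant times $N\exp[-N(m-\sqrt{\max(D,0)})]$, even where $D=0$. By Eq. (26), only a neighborhood of $k=0$ contributes at leading order.

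For $T\ne T_*$, the phases $s_\pm$ are analytic near $k=0$ and stationary there. Below $T_*$ the phase $s_-$ dominates. Above $T_*$ the two phases are conjugate. In both cases Eq. (26) shows that the relevant Hessians have positive definite real part.

The saddle point method now gives Eq. (7) with $\alpha=(d-1)/2$ and

$$\kappa=\ln(1/\varepsilon)+m(0)-\sqrt{\max(D(0),0)},\qquad q=\sqrt{\max(-D(0),0)}.$$

Since $\partial_TD=-4+O(\varepsilon)$ at $T_*$,

$$\boxed{\nu_L=1/2.}\tag{28}$$

This completes the proof of Theorem 2. ∎

## VII. Conclusions

1. For generic finite range couplings, the only exponents of a continuous lock-in along an oblique lattice direction are $1/2$ and $3/2$ [Eq. (1)]. They arise from nodes and folds of the pole surface [Eq. (11)].
2. This is a statement about the real space correlation function. The analytic continuation assumed in Ref. [3] is proved in the regime considered [Eq. (13)], and so is the link between saddles and real space decay.
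3. The ANNNI model with small $J_2/J_1$ has both crossovers, for every $d\ge2$ and every $n$. The fraction of directions in which we find $\nu_L=3/2$ tends to one as $J_2/J_1\to0$.
4. The value $3/2$ survives every small change of the finite range couplings. It therefore differs in kind from the fine tuned exceptions to $\nu_L=1/2$ given in Ref. [3].
5. For finite $n$ our proofs require small $\varepsilon$, and Theorem 1(b) carries the stated bound on $\kappa$. We make no claim about the commensurate–incommensurate transitions of the ordered phases.

## References

[1] J. Stephenson, Phys. Rev. B **1**, 4405 (1970).

[2] S. Chakrabarty and Z. Nussinov, Phys. Rev. B **84**, 144402 (2011); arXiv:0906.5381.

[3] S. Chakrabarty, V. Dobrosavljević, A. Seidel and Z. Nussinov, *Universality of modulation length (and time) exponents*, arXiv:1204.4191.

[4] U. Schollwöck, Th. Jolicœur and T. Garel, Phys. Rev. B **53**, 3304 (1996).

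[5] G. Fáth and A. Sütő, *Commensurate and incommensurate correlations in Haldane gap antiferromagnets*, arXiv:cond-mat/0005211.

[6] L. Herviou, A. Rey and F. Mila, *Singularity with and without disorder at AKLT points*, arXiv:2411.17848.

[7] P. N. Timonin and G. Y. Chitov, *Disorder lines, modulation, and partition function zeros in free fermion models*, arXiv:2105.01307.

[8] Y. Hu and P. Charbonneau, *Resolving the two-dimensional ANNNI model using transfer matrices*, arXiv:2012.09747.

[9] M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields **125**, 305 (2003); arXiv:math/0111274.

[10] R. Pemantle and M. C. Wilson, *Analytic Combinatorics in Several Variables* (Cambridge University Press, 2013).

[11] Y. Baryshnikov, S. Melczer and R. Pemantle, *Stationary points at infinity for analytic combinatorics*, arXiv:1905.05250.

[12] C. Chester, B. Friedman and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957); N. Levinson, Duke Math. J. **28**, 345 (1961); R. Wong, *Asymptotic Approximations of Integrals* (Academic Press, 1989), Ch. VII.

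[13] M. Lladser, SIAM J. Discrete Math. **20**, 811 (2006).

[14] T. Spencer, Commun. Math. Phys. **44**, 143 (1975); P. J. Paes-Leme, Ann. Phys. (N.Y.) **115**, 367 (1978); M. O'Carroll, J. Stat. Phys. **34**, 597 (1984).

[15] M. E. Fisher and B. Widom, J. Chem. Phys. **50**, 3756 (1969).

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); B. Simon, *The Statistical Mechanics of Lattice Gases*, Vol. I (Princeton University Press, 1993), Ch. V.
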